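\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Np}[1]{\mathbf N_{2,#1}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Qu}[Thm]{Question}

\begin{document}

\title[An elementary proof of the bounds for linear syzygies]
{An elementary proof of the sharp bounds for higher linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Kwak showed that a nondegenerate projective variety of codimension
$e$ satisfies $\beta_{p,1}\le p\binom{e+1}{p+1}$, and that equality for a
single $1\le p\le e$ characterizes varieties of minimal degree. We give a
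short, self-contained proof in every characteristic.

First we expand a Koszul cycle in the variable that an inner projection
eliminates. One comparison of coefficients gives their fundamental
inequality, and Pascal's rule gives the bound. Next we note that a single
quadric through the variety makes a general inner projection birational,
which settles the case of equality. The same argument gives the
next-to-extremal bound and the characterization of del Pezzo varieties.

\medskip
\noindent\textit{Keywords:} linear syzygies, Koszul cycles, inner projection,
varieties of minimal degree, del Pezzo varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X^n\subset\PP^N$ be a nondegenerate variety of codimension $e=N-n$ over
an algebraically closed field $k$ of any characteristic. Let
$I\subset R=k[x_0,\dots,x_N]$ be its ideal, and put
\[
\beta_{p,j}(X)=\dim_k\Tor^R_p(R/I,k)_{p+j}.
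\]
The numbers $\beta_{p,1}(X)$ form the \emph{first linear strand}. They count
the quadrics through $X$, the linear relations among these, and so on. One
says that $X$ has \emph{property $\Np{m}$} if $\beta_{i,j}(X)=0$ whenever
$i\le m$ and $j\ge2$. The supremum of such $m$ is denoted by $a(X)$.

One always has $\deg X\ge e+1$, and $X$ has \emph{minimal degree} if equality
holds. We call $X$ \emph{del Pezzo} if it is arithmetically Cohen--Macaulay
(ACM) of degree $e+2$. Two classical theorems detect these varieties by
counting quadrics.
\begin{itemize}
\item[(a)] (Castelnuovo) \emph{There are at most $\binom{e+1}2$ independent
quadrics through $X$, and this number is reached exactly by the varieties of
minimal degree.}
\item[(b)] (Fano) \emph{For $e\ge2$, the number $\binom{e+1}2-1$ is reached
exactly by the del Pezzo varieties.}
\end{itemize}

Han and Kwak \cite{HK} extended both theorems to the whole strand. They
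compare $X$ with its \emph{inner projection} $X_q\subset\PP^{N-1}$, the
closure of the image of $X$ under the projection $\pi_q$ from a point
$q\in X$. Their comparison uses partial elimination ideals and a mapping cone
sequence for infinitely generated modules. For the classifications they also
use the rigidity of property $\Np{e}$ \cite{EGHP,HK1}, the $K_{p,1}$-theorem
\cite{G,NP} and the trisecant lemma.

Two later proofs also cover higher strands of suitable schemes, which we do
not consider. Ahn, Han and Kwak \cite{AHK} use generic initial ideals in
characteristic zero. The simplest proof known to us is that of Ha, Kwon, Lee
and Park \cite{HKLP}. It cuts $X$ down to points, applies the
Boij--S\"oderberg decomposition theorem, and lifts the case of equality back
through the hyperplane sections by an argument with dual resolutions. In the
next-to-extremal case it assumes that the points are in linearly general
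position, and it uses results of \cite{NP}.

None of these tools is needed. Write a linear syzygy as a Koszul cycle
$\omega=\alpha+x_0\lambda+dx_0\wedge\gamma$, where $x_0$ is the variable
eliminated by $\pi_q$. The cycle condition gives
\[
\partial\alpha+x_0(\partial\lambda+\gamma)=0,
\qquad\text{hence}\qquad \gamma=-\partial\lambda .
\]
This identity is all that is required to compare the strands of $X$ and
$X_q$.

\medskip
\noindent\textbf{Main results.}
We prove the three main theorems of \cite{HK}, keeping their numbers. The
first is the fundamental inequality.

\begin{Thm}\label{A}
Let $X$ be a nondegenerate variety of codimension $e$. For every closed point
$q\in X$ and every $p\ge1$,
\begin{equation}\label{ineq}
\beta_{p,1}(X)\le\beta_{p,1}(X_q)+\beta_{p-1,1}(X_q)+\binom ep .
\end{equation}
\end{Thm}

The second follows from it by induction on $e$.

\begin{Thm}\label{B}
Every nondegenerate variety $X$ of codimension $e$ satisfies
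\begin{equation}\label{bound}
\beta_{p,1}(X)\le p\binom{e+1}{p+1}\qquad(p\ge0).
\end{equation}
\end{Thm}

The third describes the extremal case. We add a condition (g), whose
equivalence with (a) is part of the $K_{p,1}$-theorem.

\begin{Thm}\label{C}
For a nondegenerate variety $X$ of codimension $e\ge1$, these conditions are
equivalent:
\begin{itemize}
\item[(a)] $X$ has minimal degree;
\item[(b)] $\mathcal I_X$ is $2$-regular, that is, $\beta_{i,j}(X)=0$ for all
$i$ and all $j\ge2$;
\item[(c)] $a(X)\ge e$;
\item[(d)] $h^0(\PP^N,\mathcal I_X(2))=\binom{e+1}2$;
\item[(e)] equality holds in \eqref{bound} for some $1\le p\le e$;
\item[(f)] equality holds in \eqref{bound} for all $p$;
\item[(g)] $\beta_{e,1}(X)\ne0$.
\end{itemize}
\end{Thm}

We assume only textbook facts on free resolutions \cite{E} and the formula
\eqref{degree} for the degree of a projection. Several ideas come from
earlier work, although we prove what we use. The induction by inner
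projections is that of \cite{HK}. The map $\omega\mapsto\gamma$ is Ehbauer's
\emph{projection of syzygies}. It is known that $\gamma$ is a syzygy of $X_q$,
and that a nonzero higher syzygy survives a general projection
(see \cite{Eh,A}, \cite[\S2.2.1]{AN}, and also \cite[Proposition~4.5]{BSSV}).
What we add is to record $\lambda$ together with $\gamma$. This bounds the
kernel of Ehbauer's map, and \eqref{ineq} follows at once. The exact sequences
of Lemma~\ref{cone} are modelled on Kustin--Miller unprojection as treated in
\cite{PR}. The two consequences we draw from them, on the ACM property and on
$\Np{m}$, go back to \cite{HK1}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{s2} contains two short lemmas, one on quadrics and one on
cycles. Section~\ref{s3} deduces the main theorems. Section~\ref{s4} treats
the next-to-extremal case. Section~\ref{s5}, on which nothing else depends,
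discusses the ground field and the error term in \eqref{ineq}.

\medskip
\noindent\textbf{Notations and Conventions.}
\begin{itemize}
\item (Varieties) A variety is reduced and irreducible. A closed subscheme is
\emph{nondegenerate} if its ideal has $I_1=0$. Then $\beta_{0,1}=0$, and
$\beta_{p,0}=0$ for $p\ge1$.
\item (Projective dimension) By the Auslander--Buchsbaum formula,
$\pd R/I\ge e$, with equality if and only if $X$ is ACM.
\item (Binomials) $\binom mi=0$ unless $0\le i\le m$, and negative exterior
powers are zero.
\end{itemize}

\section{Koszul cycles and inner projections}\label{s2}

Let $X\subset\PP^N$ be a nondegenerate closed subscheme with ideal $I$, and
let $q\in X$. We always choose coordinates with $q=(1:0:\dots:0)$, and we put
\[
S=k[x_1,\dots,x_N],\qquad J=I\cap S .
\]
The ideal $J$ defines $X_q$, and the Betti numbers of $X_q$ are those of
$S/J$ over $S$. If $X$ is a variety, then $X_q$ is a nondegenerate variety
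with prime ideal $J$.

A quadric in $I$ vanishes at $q$, so it has the form $x_0\ell+g$ with
$\ell\in S_1$ and $g\in S_2$. Its differential at $q$ is $\ell$. Set
\[
U=\{\ell\in S_1 : x_0\ell+g\in I\text{ for some }g\in S_2\},\qquad t=\dim U .
\]
Then $I_2/J_2\cong U$, and $U$ vanishes on the Zariski tangent space $T_qX$.
So if $X$ has codimension $e$ at $q$, then
\begin{equation}\label{t}
\beta_{1,1}(X)=\beta_{1,1}(X_q)+t\qquad\text{and}\qquad t\le e .
\end{equation}

\subsection{A brief review of Koszul cycles}
Let $V$ and $W$ be copies of $R_1$ and $S_1$, with bases $dx_0,\dots,dx_N$
and $dx_1,\dots,dx_N$. We view the elements of $R\otimes\ext{\bullet}V$ as
differential forms with polynomial coefficients. The Koszul differential
$\partial$ is the $R$-linear antiderivation with $\partial(dx_i)=x_i$. For a
graded module $M$, the space $\Tor^R_i(M,k)_{i+j}$ is the homology of
\[
M_{j-1}\otimes\ext{i+1}V\xrightarrow{\ \partial\ }M_j\otimes\ext{i}V
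\xrightarrow{\ \partial\ }M_{j+1}\otimes\ext{i-1}V .
\]
When $M_{j-1}=0$, this is just the space of cycles. We apply this twice, for
$p\ge1$. Since $\Tor_p(R/I,k)=\Tor_{p-1}(I,k)$ and $I_1=0$, we have
\begin{equation}\label{Z}
\beta_{p,1}(X)=\dim Z_p(X),\qquad
Z_p(X):=\{\omega\in I_2\otimes\ext{p-1}V:\partial\omega=0\}.
\end{equation}
This also holds for $p=0$, where both sides vanish. Likewise, since $S/US$ is
resolved by the Koszul complex on $t$ linear forms,
\begin{equation}\label{linear}
\dim\{\lambda\in U\otimes\ext{p-1}W:\partial\lambda=0\}
=\dim\Tor_p^S(S/US,k)_p=\binom tp .
\end{equation}

\subsection{Quadrics and projection mappings}
Let $X$ be a nondegenerate variety with $e\ge1$, and let $q\in X$ be general.
Then $q$ is a smooth point. Moreover $X$ is not a cone with vertex $q$,
because all vertices lie in the embedded tangent space at any one smooth
point, and that space does not contain $X$. Hence $X_q$ has dimension $n$ and
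codimension $e-1$. The degree formula for projection from a smooth point (a
case of \cite[Proposition~4.4]{F}) reads
\begin{equation}\label{degree}
\deg X-1=\deg(\pi_q)\cdot\deg X_q .
\end{equation}
By induction it gives $\deg X\ge e+1$. It also shows that $X_q$ has minimal
degree if $X$ does. The next lemma lets us go in the other direction.

\begin{Lem}\label{birational}
Let $X$ be a nondegenerate variety with $I_2\ne0$, and let $q\in X$ be
general. Then $U\neq0$ and $\deg X=\deg X_q+1$.
\end{Lem}

\begin{proof}
Take $0\ne Q\in I_2$. As $I$ is prime and $I_1=0$, the quadric $Q$ is not a
square. So, even in characteristic $2$, some partial derivative of $Q$ is a
nonzero linear form. That form does not vanish at a general $q\in X$. Hence,
in coordinates adapted to $q$, we have $Q=x_0\ell+g$ with $\ell\ne0$. Now
$x_0=-g/\ell$ on a dense open subset of $X$, so $\deg\pi_q=1$ in
\eqref{degree}.
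\end{proof}

\subsection{Syzygies under inner projection}
Let $X$ again be any nondegenerate subscheme and $q\in X$ any point. Given
$\omega\in I_2\otimes\ext{p-1}V$, separate the terms containing $dx_0$, and
write each coefficient of the other terms as $g+x_0\ell$. This gives a unique
expression
\begin{equation}\label{split}
\omega=\alpha+x_0\lambda+dx_0\wedge\gamma
\end{equation}
with
\[
\alpha\in S_2\otimes\ext{p-1}W,\qquad
\lambda\in U\otimes\ext{p-1}W,\qquad
\gamma\in I_2\otimes\ext{p-2}W .
\]

\begin{Lem}\label{key}
If $\omega\in Z_p(X)$, then $\gamma=-\partial\lambda$ and
$\gamma\in Z_{p-1}(X_q)$.
\end{Lem}

\begin{proof}
We have
\begin{equation}\label{boundary}
\partial\omega=\partial\alpha+x_0(\partial\lambda+\gamma)
-dx_0\wedge\partial\gamma .
\end{equation}
So $\partial\omega=0$ gives $\partial\gamma=0$ and
$\partial\alpha+x_0(\partial\lambda+\gamma)=0$. Since $\partial\alpha$ does
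not involve $x_0$, it follows that $\gamma=-\partial\lambda$. In particular
the coefficients of $\gamma$ lie in $I_2\cap S=J_2$.
\end{proof}

\section{Proofs of main results}\label{s3}

\subsection{Proof of the fundamental inequality}
Since $t\le e$, Theorem~\ref{A} is contained in the following statement.

\begin{Thm}\label{strong}
For every nondegenerate subscheme $X$, every closed point $q\in X$ and every
$p\ge1$,
\[
\beta_{p,1}(X)\le\beta_{p,1}(X_q)+\beta_{p-1,1}(X_q)+\binom tp .
\]
\end{Thm}

\begin{proof}
By Lemma~\ref{key}, the linear map $\omega\mapsto\gamma$ sends $Z_p(X)$ to
$Z_{p-1}(X_q)$. On its kernel we have $\partial\lambda=0$, so there
$\omega\mapsto\lambda$ takes values in the space \eqref{linear}, of dimension
$\binom tp$. If $\gamma$ and $\lambda$ both vanish, then $\omega=\alpha$ has
coefficients in $I_2\cap S$, so $\omega\in Z_p(X_q)$. Adding the three
dimensions gives the inequality.
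\end{proof}

\subsection{Proofs of Theorems \ref{B} and \ref{C}}
For a nondegenerate variety of codimension $e$, put
\[
\delta_p(X)=p\binom{e+1}{p+1}-\beta_{p,1}(X),
\]
so that $\delta_0(X)=0$. By Pascal's rule,
$p\binom{e+1}{p+1}=p\binom e{p+1}+(p-1)\binom ep+\binom ep$. Hence, for
$e,p\ge1$ and general $q$, Theorem~\ref{strong} says that
\begin{equation}\label{defect}
\delta_p(X)\ \ge\ \delta_p(X_q)+\delta_{p-1}(X_q)
+\left[\binom ep-\binom tp\right],
\end{equation}
and the bracket is nonnegative.

\begin{proof}[Proof of Theorem \ref{B}]
If $e=0$, then $X=\PP^n$ and every $\delta_p(X)$ is zero. By \eqref{defect}
and induction on $e$, every $\delta_p(X)$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The implications (f)$\Rightarrow$(d)$\Rightarrow$(e) and
(b)$\Rightarrow$(c) are trivial. Also (c)$\Rightarrow$(g), because
$\pd R/I\ge e$ gives $\Tor_e^R(R/I,k)\ne0$.

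We show by induction on $e$ that each of (e) and (g) implies (a). By
\eqref{Z}, either condition forces $I_2\ne0$. If $e=1$, then $X$ is therefore
a quadric. Let $e\ge2$ and let $q$ be general. Then $\deg X=\deg X_q+1$ by
Lemma~\ref{birational}, so it suffices to see that the condition passes to
$X_q$.

Suppose that $\delta_p(X)=0$ with $1\le p\le e$. Then
$\delta_p(X_q)=\delta_{p-1}(X_q)=0$ by \eqref{defect}. One of $p$ and $p-1$
lies between $1$ and $e-1$, so $X_q$ satisfies (e).

Suppose that $0\ne\omega\in Z_e(X)$. The contraction of the $(e-1)$-form
$\omega$ with a vector $v\in k^{N+1}$ is linear in $v$, and it is not
identically zero since $e\ge2$. As $X$ spans $\PP^N$, it is nonzero when $v$
represents a general $q\in X$. This contraction is the form $\gamma$ in
\eqref{split}. So $Z_{e-1}(X_q)\ne0$ by Lemma~\ref{key}, and $X_q$
satisfies (g).

It remains to see that (a) implies (b) and (f). This is the classical
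description of the resolution of a variety of minimal degree \cite{EG}, which
\cite{HK} also quotes. For completeness we prove it in
Proposition~\ref{classical}.
\end{proof}

\subsection{The classical implication}
The ring $C=R/JR=(S/J)[x_0]$ belongs to the cone over $X_q$ with vertex $q$,
and it has the same Betti numbers as $X_q$.

\begin{Lem}\label{cone}
Let $X$ be a nondegenerate subscheme which is smooth of codimension $e\ge1$
at $q$, and suppose that $t=e$. Then $J\subset US$, and with $L=UR/JR$ there
are exact sequences of graded $R$-modules
\begin{equation}\label{sequences}
0\to L\to C\to R/UR\to0,\qquad 0\to L(-1)\to C\to R/I\to0 .
\end{equation}
In particular, if $\pd_S S/J\le e-1$, then $\pd_R R/I\le e$.
\end{Lem}

\begin{proof}
Let $F\in I$ be homogeneous, with leading term $x_0^mf$ as a polynomial in
$x_0$. Then $f$ is the lowest-order part of $F(1,x_1,\dots,x_N)$, so it
vanishes on the tangent cone of $X$ at $q$. By hypothesis this cone is the
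linear space cut out by $U$. Thus $f\in US$. The case $m=0$ gives
$J\subset US$, and with it the first sequence.

Conversely, for $f\in US$ there is $g\in S$, unique modulo $J$, with
$x_0f+g\in I$. The rule $x_0^if\mapsto x_0^i(x_0f+g)$ defines an $R$-linear
map of degree one from $L=(US/J)[x_0]$ to $I/JR$. It preserves leading
coefficients, so it is injective. It is also surjective: if $F$ is as above
and $m\ge1$, then subtracting $x_0^{m-1}(x_0f+g)$ lowers $m$, and if $m=0$
then $F\in J$. This gives the second sequence.

Finally, $\pd R/UR=e$. So if $\pd C\le e-1$, the first sequence gives
$\pd L\le e-1$, and the second gives $\pd R/I\le e$.
\end{proof}

Suppose that $X$ is an ACM variety of degree $e+1+\varepsilon$, where
$\varepsilon\in\{0,1\}$. The quotient $A$ of $R/I$ by a regular sequence of
$n+1$ linear forms has length $\deg X$, so its Hilbert function is
$(1,e,\varepsilon)$. Its Betti numbers over the polynomial ring on $A_1$ are
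those of $X$. In degree $p+1$, its Koszul complex is
\[
0\to\ext{p+1}A_1\to A_1\otimes\ext{p}A_1\to A_2\otimes\ext{p-1}A_1\to0,
\]
and the left-hand map is injective. Since
$e\binom ep-\binom e{p+1}=p\binom{e+1}{p+1}$, we obtain, for $p\ge1$,
\begin{equation}\label{acm}
\begin{gathered}
\beta_{p,1}(X)-\beta_{p-1,2}(X)
=p\binom{e+1}{p+1}-\varepsilon\binom e{p-1},\\
\beta_{p,j}(X)=0\quad\text{for }j\ge2+\varepsilon .
\end{gathered}
\end{equation}

\begin{Prop}\label{classical}
A variety of minimal degree with $e\ge1$ is ACM, and it satisfies
\textup{(b)} and \textup{(f)} of Theorem~\ref{C}.
\end{Prop}

\begin{proof}
Let $t(X)$ be the value of $t$ at a general point, that is, the generic rank
along $X$ of the Jacobian matrix of $I_2$. We show by induction on $e$ that
$t(X)=e$ and that $X$ is ACM. The rest is then \eqref{acm} with
$\varepsilon=0$.

For $e=1$, $X$ is a quadric and both claims are clear. Let $e\ge2$ and let
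$q$ be general. Then $X_q$ has minimal degree, so it is ACM and
$t(X_q)=e-1>0$. In particular $I_2\ne0$, and Lemma~\ref{birational} gives a
quadric $x_0\ell+g\in I$ with $\ell\ne0$. At a general $z\in X$, its gradient
has $x_0$-component $\ell(z)\ne0$. The gradients at $z$ of the quadrics in
$J$ have $x_0$-component zero, and they span a space of dimension $e-1$.
Hence $t(X)=e$, and $X$ is ACM by Lemma~\ref{cone}.
\end{proof}

\section{Next-to-extremal case}\label{s4}

The same induction proves Theorems 4.1 and 4.3 of \cite{HK}. We may restrict
to $p\le e$, since $\beta_{p,1}(X)=0$ for $p>e$ by Theorem~\ref{B}.

\begin{Thm}\label{D}
If a nondegenerate variety $X$ of codimension $e\ge1$ does not have minimal
degree, then
\begin{equation}\label{next}
\beta_{p,1}(X)\le p\binom{e+1}{p+1}-\binom e{p-1}\qquad(1\le p\le e).
\end{equation}
\end{Thm}

\begin{proof}
We use induction on $e$. For $p=e$ the claim is that $\beta_{e,1}(X)=0$,
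which holds by Theorem~\ref{C}. This includes the case $e=1$. Let
$1\le p<e$. The right side of \eqref{next} is then positive, because
$p\binom{e+1}{p+1}\ge p\binom ep=(e-p+1)\binom e{p-1}$. So we may assume that
$I_2\ne0$. By Lemma~\ref{birational}, a general $X_q$ does not have minimal
degree. Therefore \eqref{defect} and the induction hypothesis give
\begin{equation}\label{chain}
\delta_p(X)\ge\delta_p(X_q)+\delta_{p-1}(X_q)
\ge\binom{e-1}{p-1}+\binom{e-1}{p-2}=\binom e{p-1},
\end{equation}
as required.
\end{proof}

To include the invariant $a(X)$ in the characterization we need one more
fact, due to Han and Kwak \cite{HK1}. It follows quickly from
\eqref{sequences}.

\begin{Lem}\label{descent}
If a nondegenerate subscheme $X$ has property $\Np{m}$ with $m\ge1$ and is
smooth of codimension $e\ge1$ at $q$, then $t=e$ and $X_q$ has property
$\Np{m-1}$.
\end{Lem}

\begin{proof}
Quadrics generate $I$, so $t=e$ by the Jacobian criterion. Suppose that
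$\Tor_i^R(C,k)_d\ne0$ with $i\le m-1$ and $d\ge i+2$, and take $d$ maximal for
this $i$. Since $\Tor_i^R(R/UR,k)_d=0$, the first sequence in
\eqref{sequences} gives $\Tor_i^R(L,k)_d\ne0$. The second gives an exact
sequence
\[
\Tor^R_{i+1}(R/I,k)_{d+1}\to\Tor^R_i(L,k)_d\to\Tor^R_i(C,k)_{d+1}.
\]
The left term vanishes by $\Np{m}$, and the right term by the choice of $d$.
This is a contradiction.
\end{proof}

\begin{Thm}\label{E}
For a nondegenerate variety $X$ of codimension $e\ge2$, these conditions are
equivalent:
\begin{itemize}
\item[(a)] $X$ is del Pezzo;
\item[(b)] $a(X)=e-1$;
\item[(c)] $h^0(\PP^N,\mathcal I_X(2))=\binom{e+1}2-1$;
\item[(d)] equality holds in \eqref{next} for some $1\le p\le e-1$;
\item[(e)] equality holds in \eqref{next} for all $1\le p\le e$.
\end{itemize}
\end{Thm}

\begin{proof}
By Theorem~\ref{C}, each condition excludes minimal degree. So we may assume
that \eqref{next} holds and that $a(X)<e$. The implications
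(e)$\Rightarrow$(c)$\Rightarrow$(d) are trivial.

(a)$\Rightarrow$(b) and (e). Compare \eqref{acm} for $\varepsilon=1$ with
\eqref{next}. For $1\le p\le e$, this forces equality in \eqref{next} and
$\beta_{p-1,2}(X)=0$. As the rows $j\ge3$ vanish, $X$ has property
$\Np{e-1}$.

(b)$\Rightarrow$(c). Project $e-1$ times from general points. By
Lemma~\ref{descent} and \eqref{t},
$\beta_{1,1}(X)\ge e+(e-1)+\dots+2=\binom{e+1}2-1$. The reverse inequality is
\eqref{next}.

(d)$\Rightarrow$(a). We use induction on $e$. The right side of \eqref{next}
is positive, so $I_2\ne0$, and equality holds throughout \eqref{chain}. The
bracket in \eqref{defect} then vanishes, so $t=e$. If $e\ge3$, one of $p$ and
$p-1$ lies between $1$ and $e-2$, so $X_q$ is del Pezzo by induction. Then
$\deg X=e+2$ by Lemma~\ref{birational}. If $e=2$, then $X$ lies on two
distinct irreducible quadrics and does not have minimal degree. So $\deg X=4$
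by B\'ezout's theorem, and $X_q$ is a hypersurface. In both cases $X_q$ is
ACM, hence so is $X$ by Lemma~\ref{cone}.
\end{proof}

\section{Examples and questions}\label{s5}

\noindent\textbf{The ground field.}
Degrees and Betti numbers do not change under field extension. So the bounds
and the characterizations hold for geometrically integral varieties over any
field. The proof of Theorem~\ref{strong} works over any field, for a rational
point $q$.

\begin{Ex}
Over an arbitrary field, the word ``variety'' in \cite{HK} has to be read in
this geometric sense. Two conjugate skew lines form an integral subscheme of
$\PP^3_{\mathbb R}$ with $e=2$ and $\beta_{1,1}=4>\binom32$. Caviglia and
De~Stefani \cite{CD} point out this restriction, and they find the sharp
bounds for arbitrary prime ideals.
\end{Ex}

\begin{Ex}
In characteristic $2$, let $X\subset\PP^4$ be the curve parametrized by
$(1:s:s^2:s^4:s^8)$; compare \cite{Ra}. The eight parameters of a general
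hyperplane section form a coset of an additive subgroup of $k$. Four of them
sum to zero, and these give four coplanar points. So linearly general
position fails for $X$, while the proofs in Section~\ref{s4} apply without
change.
\end{Ex}

\medskip
\noindent\textbf{A finer count.}
In \cite[Theorem~3.1]{HK} the fundamental inequality comes with an estimate
of its error
\[
\eta_p=\beta_{p,1}(X_q)+\beta_{p-1,1}(X_q)+\binom tp-\beta_{p,1}(X).
\]
This too can be read off from \eqref{boundary}. Let $K\subset S$ be the ideal
of all $f$ with $x_0f\in I+S$. It contains $J$, and its linear part is $U$.
In part (a) below, the index of the last term is the one obtained in the
proof in \cite{HK}; the statement there prints it one higher.

\begin{Prop}
Let $X$ be a nondegenerate subscheme, $q\in X$ and $p\ge1$.
\begin{itemize}
\item[(a)] We have $0\le\eta_p\le\beta_{p-1,2}(X_q)+\dim\Tor^S_{p-2}(K,k)_p$.
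\item[(b)] Under the hypotheses of Lemma~\ref{descent}, we have
$\eta_p=\beta_{p-1,2}(X_q)$ for $p\le m+1$, and this is zero for $p\le m$.
\end{itemize}
\end{Prop}

\begin{proof}
By \eqref{t} we may assume that $p\ge2$. Let
$\rho\colon Z_{p-1}(X_q)\to\Tor^S_{p-2}(K,k)_p$ be induced by $J\subset K$,
and put
\[
B=\{\lambda\in U\otimes\ext{p-1}W:\partial\lambda\in Z_{p-1}(X_q)\}.
\]
Then $\partial B=\ker\rho$, so \eqref{linear} gives
$\dim B=\binom tp+\beta_{p-1,1}(X_q)-\operatorname{rank}\rho$.

For $\lambda\in B$, choose $\alpha\in S_2\otimes\ext{p-1}W$ such that
$\alpha+x_0\lambda$ has coefficients in $I_2$. It is unique modulo
$J_2\otimes\ext{p-1}W$. The cycle
$\partial\alpha=\partial(\alpha+x_0\lambda)-x_0\partial\lambda$ has
coefficients in $J_3$. Its class defines a linear map
$\theta\colon B\to\Tor^S_{p-2}(J,k)_{p+1}$, whose target has dimension
$\beta_{p-1,2}(X_q)$. Now $\theta(\lambda)=0$ means that $\alpha$ can be
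chosen with $\partial\alpha=0$. By \eqref{boundary}, the map
$\omega\mapsto\lambda$ therefore sends $Z_p(X)$ onto $\ker\theta$, with
kernel $Z_p(X_q)$. Hence
\[
\eta_p=\operatorname{rank}\rho+\operatorname{rank}\theta,
\]
which proves (a).

In (b), the proof of Lemma~\ref{cone} shows that $K=US$, so the target of
$\rho$ is zero. If $p\le m+1$, then $\beta_{p-1,2}(X)=0$. So every cycle
$\zeta\in J_3\otimes\ext{p-2}W$ equals $\partial\omega$ for some
$\omega\in I_2\otimes\ext{p-1}V$. Then \eqref{boundary} gives
$\zeta=\partial\alpha$ and $\partial\lambda=-\gamma$, so $\lambda\in B$ and
$\theta(\lambda)=[\zeta]$. Thus $\theta$ is surjective. The last assertion
follows from Lemma~\ref{descent}.
\end{proof}

The expression \eqref{split} is so short because a quadric through $q$ is
linear in $x_0$. This fails for equations of higher degree.

\begin{Qu}
Can a similar expansion of Koszul cycles prove the bounds of \cite{AHK,HKLP}
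for higher strands, together with their cases of equality?
\end{Qu}

\end{document}
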